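\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{A Bicriteria Approximation Scheme for Metric Capacitated Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Metric Capacitated Covering (MCC) problem asks for the fewest balls from a given family that can serve a set of points in a metric space, when each ball can be used once and can serve at most $U$ of its points. The problem is as hard as set cover unless the chosen balls may be expanded by a factor of at least $3$. With constant expansion, Bandyapadhyay et al.\ [SoCG 2018, DCG 2020] and Bandyapadhyay [ESA 2020] obtained solutions that are within a large constant factor of the optimum. The former work also showed that the problem remains APX-hard for every constant expansion. We show that this hardness vanishes as the expansion grows, and we determine the rate up to logarithmic factors. For every $\eps>0$, our randomized polynomial time algorithm selects at most $(1+\eps)\OPT$ balls, respects all capacities, and expands the balls by a factor of $O(\eps^{-1}\log^2(1/\eps))$. It works in every metric space and for arbitrary radii. We also show that an expansion of $\Omega(\eps^{-1}/\log(1/\eps))$ is necessary under standard assumptions. The algorithm extends to non-monotonic capacities of bounded ratio.
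\end{abstract}

\section{Introduction}

An instance of \emph{Metric Capacitated Covering} (MCC) consists of a set $P$ of $n$ points and a family $\cb$ of balls in a metric space with metric $d$, together with a capacity $U\in\mathbb N$. The ball $B_i\in\cb$ has center $c_i$ and radius $r_i$. A solution selects some of the balls and assigns every point to a selected ball containing it, so that no ball receives more than $U$ points. The capacities are \emph{hard}, that is, a ball cannot be selected twice. We write $\OPT$ for the smallest number of balls in a solution.

Wolsey's greedy algorithm \cite{Wolsey} approximates $\OPT$ within $O(\log n)$, and a reduction from set cover \cite{Feige} shows that this is best possible. The problem is therefore studied in a bicriteria sense. An \emph{$(\alpha,\beta)$-approximation} selects at most $\alpha\cdot\OPT$ balls and respects the capacities, but it may assign to $B_i$ any point within distance $\beta r_i$ of $c_i$. The optimum is still that of the unexpanded instance. The set cover hardness persists for all $\beta<3$. Bandyapadhyay, Bhowmick, Inamdar and Varadarajan \cite{BBIV} gave an $(O(1),6.47)$-approximation, and Bandyapadhyay \cite{Ban} reduced the expansion to $4.24$. In both results the number of balls exceeds the optimum by a large constant factor. The analysis in \cite{Ban} gives $6000$.

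Two basic special cases need no extra balls at all. Without capacities there is a $(1,3)$-approximation. With equal radii, the algorithms for capacitated $k$-center give a $(1,O(1))$-approximation, as noted in \cite{BBIV}. When capacities and different radii are present together, this is no longer possible: for every constant $\beta$ there is an $\eps_\beta>0$ such that $(1+\eps_\beta,\beta)$-approximation is NP-hard \cite{BBIV}. These results leave open what expansion can actually buy. Does the best ratio $\alpha$ tend to $1$ as $\beta$ grows, or is there a loss that no constant expansion removes?

\subsection{Our Results and Techniques}

We show that the best ratio for expansion $\beta$ is $1+\widetilde\Theta(1/\beta)$.

\begin{itemize}
\item For every $\eps\in(0,1/2]$, MCC has a randomized $\bigl(1+\eps,\,O(\eps^{-1}\log^2(1/\eps))\bigr)$-approximation (Theorem~\ref{thm:main}). Equivalently, expansion $\beta$ gives the ratio $1+O(\log^2\beta/\beta)$. The running time is polynomial in the input size and $1/\eps$.

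\item There is an absolute constant $c>0$ such that for every $\beta\ge2$ it is NP-hard to obtain a $\bigl(1+c/(\beta\log\beta),\,\beta\bigr)$-approximation, even when $U=3$ (Theorem~\ref{thm:hard}).
\end{itemize}

The algorithm also handles individual capacities $U_i$ that lie within a factor $\gamma$ of each other. The expansion is then $O((\gamma/\eps)\log^2(\gamma/\eps))$. Unlike in \cite{BBIV,Ban}, the capacities need not be monotonic in the radii.

The earlier algorithms round the natural LP relaxation, and this LP cannot give a ratio below $2$ for any expansion. Indeed, if two balls both contain the same $U+1$ points, then the LP value is $1+1/U$, whereas both balls are needed. Such configurations can be nested at many scales, and we cannot afford to lose one ball on each.

We instead build a laminar family of \emph{blocks}. For each block we compute a concave function that bounds the number of its points that $t$ balls can serve. The function is obtained by solving an LP for each \emph{integer} $t$ and interpolating, and the LP of a block uses the functions of its children. When the balls respect the laminar family, these LPs can be rounded with no loss. Each group of nearby balls that does not respect it costs at most one extra ball.

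It remains to find blocks with few such groups. Standard padded decompositions of a general metric would lead to an expansion that grows with $n$. We avoid this in two steps. First, only balls with many points around them can be constrained by their capacity, and all these balls lie near a set of $O(\OPT)$ \emph{anchors}. Every other ball can be cut into pieces that are selected independently. Second, we grow cells around the anchors using exponential shifts that are capped at a value independent of $n$. A cell is dissolved if its shift reaches the cap or if it cuts the immediate neighborhood of an anchor. The dissolved cells are the only source of loss in the rounding, and their expected number is a small fraction of the number of anchors.

\subsection{Related Work}

Constant approximations for capacitated $k$-center are known for uniform \cite{KS} and non-uniform \cite{CHK,ABCGMS} capacities. In those problems all balls have the same radius. Solutions with $(1+\eps)k$ centers have been studied for capacitated $k$-median \cite{Li,DaiLi}, where the distances are bounded only in total. Our interpolation between integer values of $t$ plays a role similar to that of the rectangle constraints of Li \cite{Li}.

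We use several known ideas. Clustering by exponential shifts is due to Miller, Peng and Xu \cite{MPX}. The filtering step in Lemma~\ref{lem:round} comes from work on center problems with outliers \cite{HPST,CN}, and the bound on the number of fractional variables there is the standard Shapley--Folkman argument. Our lower bound is a quantitative refinement of the APX-hardness result of \cite{BBIV}, which also uses capacity $3$. The explicit bound comes from letting the radii inside a gadget grow geometrically.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes notation and introduces the anchors. Section~\ref{sec:algo} contains the algorithm and its analysis, and Section~\ref{sec:hard} contains the lower bound. Section~\ref{sec:conclude} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We treat the general case in which $B_i$ has an integer capacity $U_i$ with $U\le U_i\le\gamma U$. MCC is the case $\gamma=1$. We assume that the instance is feasible, and we note that $\OPT\ge n/(\gamma U)$. We write $B(c,r)$ for the set of points of $P$ within distance $r$ of $c$, and identify $B_i$ with $B(c_i,r_i)$. The centers need not belong to $P$.

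Empty balls are discarded. A zero radius is replaced by a positive radius so small that the ball gains no point even after expansion. We scale the metric so that the smallest radius is $1$. The \emph{level} of $B_i$ is the integer $j\ge0$ with $2^{j-1}<r_i\le2^j$. The largest level $J$ is polynomial in the input size.

The algorithm has an integer parameter $L\ge100$, to be fixed at the end. Let
\[
\ell=\lceil\ln L\rceil,\qquad D=(\ell+3)L,\qquad \lambda_j=L\,2^j,\qquad \rho_j=D\,2^j .
\]

A ball $B_i$ is \emph{rich} if $|B(c_i,3r_i)|>U/2$, and \emph{poor} otherwise. Scan the rich balls by non-decreasing radius, and keep $B_i$ if $B(c_i,3r_i)$ is disjoint from the corresponding sets of all balls kept so far. For each kept ball choose one point of $B(c_i,3r_i)$. These points form the set $Q$ of \emph{anchors}. By disjointness,
\begin{equation}\label{eq:Q}
|Q|\le 2n/U\le2\gamma\,\OPT .
\end{equation}

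Let $N_{-1}=Q$. For $j\ge0$, let $N_j$ be a maximal subset of $N_{j-1}$ whose pairwise distances exceed $2^j$. Every point of $N_{j-1}$ is within distance $2^j$ of $N_j$, and so every anchor is within distance $2^{j+1}$ of $N_j$. For $p\in N_j$, we call $B(p,12\cdot2^j)$ the \emph{core} of $p$ at level $j$.

\begin{lemma}\label{lem:cores}
Every core of level $j-1$ is contained in a core of level $j$. Every rich ball of level $j$ is contained in a core of level $j$.
\end{lemma}

\begin{proof}
The first claim holds because $2^j+12\cdot2^{j-1}\le12\cdot2^j$. For the second, let $B_i$ be rich. The set $B(c_i,3r_i)$ meets $B(c_h,3r_h)$ for some kept ball $B_h$ with $r_h\le r_i$. The anchor of $B_h$ is thus within distance $9r_i$ of $c_i$, and within distance $10\cdot 2^j$ of every point of $B_i$. This anchor is within distance $2\cdot2^j$ of $N_j$.
\end{proof}

A point $p\in N_j$ is \emph{isolated} at level $j$ if no other point of $N_j$ is within distance $3\rho_j$ of it. Let $n_j$ be the number of points of $N_j$ that are not isolated, and let $m=\lceil\log_2(6D)\rceil$.

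\begin{lemma}\label{lem:nets}
$\sum_{j\ge0} n_j\le2m|Q|$.
\end{lemma}

\begin{proof}
Distinct points of $N_{j+m}$ are more than $6\rho_j$ apart. Each point of $N_{j+m}$ that is not isolated at level $j$ has another point of $N_j$ within distance $3\rho_j$. These neighbors lie outside $N_{j+m}$ and are pairwise distinct. Hence $n_j\le2(|N_j|-|N_{j+m}|)$, and the sum telescopes.
\end{proof}

\section{The Algorithm for MCC}\label{sec:algo}

We first construct a random hierarchy of blocks and cut the balls along it. We then define an auxiliary LP for each block, and finally round these LPs from the top down.

\subsection{Partitioning the Points}\label{sec:partition}

We process the levels $j=J,J-1,\dots,0$. At level $j$ there is a family of disjoint subsets of $P$, called \emph{regions}. The only region of level $J$ is $P$.

At level $j$ we draw a threshold $\theta_j$ uniformly from $[\lambda_j,2\lambda_j]$. For each $p\in N_j$ we draw an exponential random variable $\delta_p$ with mean $\lambda_j$. All draws, at all levels, are independent. We call $p$ \emph{large} if $\delta_p\ge\ell\lambda_j$, which has probability at most $1/L$. The \emph{shift} of $p$ is
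\[
v_p=\begin{cases}(\ell+1)\lambda_j&\text{if $p$ is large,}\\ \delta_p&\text{otherwise.}\end{cases}
\]

Each region $R$ of level $j$ is now divided as follows. Its \emph{sites} are the points of $N_j\cap R$.

\begin{enumerate}
\item A point $x\in R$ is \emph{free} if no site is within distance $\theta_j$ of it.
\item A site $p$ \emph{wins} a point $x\in R$ if it maximizes $v_p-d(p,x)$ among the sites, with ties broken by a fixed order. The \emph{cell} of $p$ consists of the points that $p$ wins and that are not free. We say that $p$ \emph{splits} a set $X\subseteq R$ if it wins some but not all points of $X$.
\item The cell of $p$ is \emph{open} if $p$ is not isolated and, in addition, $p$ is large or splits a core of level $j$ contained in $R$. Otherwise the cell is \emph{closed}.
\item Each non-empty closed cell becomes a region of level $j-1$, and we call it a \emph{block} of level $j$. The union of all open cells of $R$ becomes one further region of level $j-1$, called the \emph{zone} of $R$. It is not a block. Free points take no further part.
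\end{enumerate}

Regions of level $-1$ are not divided.

Suppose that $x$ lies in the cell of $p$. Comparing $p$ with the site nearest to $x$ gives $v_p-d(p,x)\ge-2\lambda_j$. Hence
\begin{equation}\label{eq:radius}
d(p,x)\le(\ell+3)\lambda_j=\rho_j .
\end{equation}

\begin{lemma}\label{lem:intact}
For $0\le j\le J$, every core of level $j$ is contained in one region of level $j$ and in one region of level $j-1$.
\end{lemma}

\begin{proof}
We use downward induction on $j$. The core $C$ of a point $p\in N_j$ lies in one region $R$ of level $j$. This is clear for $j=J$, and otherwise it follows from Lemma~\ref{lem:cores} and the induction hypothesis. Thus $p$ is a site of $R$, and no point of $C$ is free. If one site wins all of $C$, then $C$ lies in one cell. Otherwise every site that wins a point of $C$ splits $C$. By \eqref{eq:radius}, these sites are within distance $2\rho_j+24\cdot2^j\le3\rho_j$ of each other, so none of them is isolated. Their cells are all open, and $C$ lies in the zone of $R$.
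\end{proof}

The next lemma is the usual estimate for exponential shifts. It survives the cap because the shift of a large site jumps to a value well above the cap.

\begin{lemma}\label{lem:shift}
Fix the random choices of all levels above $j$. Let $X$ be a subset of a region of level $j$, with diameter at most $\Delta\le24\cdot2^j$. The expected number of sites that split $X$ and are not large is at most $8\Delta/\lambda_j$.
\end{lemma}

\begin{proof}
We may assume that $X$ is non-empty and that the region has at least two sites. Fix $x_0\in X$. For a site $p$, let
\[
\tau_p=d(p,x_0)-2\Delta+\max_{p'\ne p}\bigl(v_{p'}-d(p',x_0)\bigr),
\]
where $p'$ ranges over the other sites. By the triangle inequality, $p$ wins no point of $X$ if $v_p<\tau_p$, and it wins all of $X$ if $v_p>\tau_p+4\Delta$. Let $W_p$ be the event that $p$ wins all of $X$. Let $S_p$ be the event that $p$ splits $X$ and is not large.

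Condition on the shifts of the other sites, which determine $\tau_p$. If $\tau_p\ge\ell\lambda_j$, then $S_p$ is impossible. Otherwise $\tau_p+4\Delta<(\ell+1)\lambda_j$, because $4\Delta<\lambda_j$. Then $\delta_p>\tau_p+4\Delta$ implies $v_p>\tau_p+4\Delta$, whether or not $p$ is large. Therefore
\[
\Pr[S_p]\le\Pr[\tau_p\le\delta_p\le\tau_p+4\Delta]
\le(e^{4\Delta/\lambda_j}-1)\Pr[\delta_p>\tau_p+4\Delta]
\le\frac{8\Delta}{\lambda_j}\Pr[W_p].
\]
Now remove the conditioning and sum over $p$. The events $W_p$ are disjoint, so the lemma follows.
\end{proof}

Let $Z$ be the total number of open cells, over all regions and levels.

\begin{lemma}\label{lem:open}
$\E[Z]\le772\,\gamma m\,\OPT/L$.
\end{lemma}

\begin{proof}
Consider level $j$. The expected number of large sites that are not isolated is at most $n_j/L$. Every other open cell belongs to a site that is not large and splits a core. The core of an isolated point $p$ is never split, since by \eqref{eq:radius} only $p$ can win its points. By Lemma~\ref{lem:shift}, each of the other $n_j$ cores is split by at most $192/L$ such sites in expectation. Thus $\E[Z]\le(193/L)\sum_jn_j$, and we apply Lemma~\ref{lem:nets} and \eqref{eq:Q}.
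\end{proof}

\subsection{Cutting the Balls into Pieces}

A ball $B_i$ of level $h$ is cut along the partitions of levels $J,\dots,h$, and only along these. Initially $B_i$ is a single \emph{active part}. At level $j\ge h$, each active part $X$ lies in one region $R$ of level $j$. The free points of $X$ are removed and form a \emph{free piece}. The intersections of $X$ with the closed cells of $R$, and with the zone of $R$, become the new active parts. Empty sets are dropped.

After level $h$, each active part becomes a piece. It is a \emph{closed piece} if it has just been placed in a closed cell, and an \emph{open piece} if it has just been placed in a zone. The pieces of $B_i$ partition $B_i$. Pieces of different balls are regarded as different objects.

\begin{lemma}\label{lem:pieces}
A rich ball has exactly one piece, and this piece is not free. The expected number of pieces of any ball is at most $1+72/L$.
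\end{lemma}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:cores} and~\ref{lem:intact}.

For the second, let $X$ be an active part of $B_i$ at level $j$. Its diameter is at most $2r_i\le2\cdot2^j$. Let $Y$ be the number of sites that split $X$ and are not large. Let $I$ be $1$ if $X$ has both free and non-free points, and $0$ otherwise. We claim that $X$ is divided into at most $1+Y+I$ sets.

This is clear if all of $X$ is free or if one site wins all of $X$. Otherwise it suffices to show that every large site $p$ whose cell meets $X$ has an open cell, since all open cells together contribute only one set. Some point $x'\in X$ is won by another site $p'$. As $v_{p'}\le v_p$, we have $d(p',x')\le d(p,x')\le\rho_j+2\cdot2^j$. Thus $d(p,p')\le3\rho_j$, so $p$ is not isolated and its cell is open. This proves the claim.

Condition on the levels above $j$. Lemma~\ref{lem:shift} gives $\E[Y]\le16r_i/\lambda_j$. The distance to the nearest site varies by at most $2r_i$ over $X$, so $\E[I]\le2r_i/\lambda_j$. Hence the expected number of pieces of a ball of level $h$ is at most
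\[
\prod_{j\ge h}\Bigl(1+\frac{18r_i}{\lambda_j}\Bigr)\le e^{36/L}\le1+\frac{72}{L}.\qedhere
\]
\end{proof}

The \emph{capacity} $u_a$ of a piece $a$ of $B_i$ is $U_i$ if $B_i$ is rich, and $|a|$ if $B_i$ is poor.

\subsection{The Auxiliary LPs}

We arrange the blocks in a tree, with $P$ as an additional root block. Blocks of different levels are different nodes, even when they are equal as sets. Each region has a \emph{home} block. A region that is a block is its own home, and the zone of $R$ has the same home as $R$. The parent of a block is the home of the region in which it was created.

The children of a block $K$ are disjoint subsets of $K$. The points of $K$ that lie in no child are its \emph{own points}. An \emph{atom} of $K$ is a child of $K$ or a singleton consisting of an own point.

Each piece \emph{belongs} to one block that contains it, as follows.

\begin{itemize}
\item A closed piece belongs to the closed cell in which it was last placed. The closed pieces that belong to $K$ form the \emph{pool} of $K$. The pool of the root is empty.
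\item A free piece belongs to the home $K$ of the region in which it was created. It consists of own points of $K$.
\item An open piece created in a region $R$ belongs to the home $K$ of $R$. We attach it to one open cell of $R$ that it meets. The pieces attached to the same open cell form a \emph{group} of $K$. An atom of $K$ is \emph{adjacent} to a group if it meets some piece of that group.
\end{itemize}

There are at most $Z$ groups in total. The next lemma shows that, after expansion, the pieces of a pool or of a group are interchangeable.

\begin{lemma}\label{lem:reach}
Let $a$ be a piece of $B_i$. If $a$ is in the pool of $K$, then $K\subseteq B(c_i,8Dr_i)$. If $a$ is in a group $g$, then every atom adjacent to $g$ is contained in $B(c_i,8Dr_i)$.
\end{lemma}

\begin{proof}
Let $j$ be the level of $B_i$, so that $4\rho_j<8Dr_i$. In the first case $K$ is a cell of level $j$. By \eqref{eq:radius}, its points are within distance $2^j+2\rho_j$ of $c_i$.

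In the second case, let $p$ be the site of the open cell that defines $g$. All pieces of $g$ come from balls of level $j$ and meet this cell. So $d(c_i,p)\le2^j+\rho_j$, and every point of a piece of $g$ is within distance $2\cdot2^j+\rho_j$ of $p$. These pieces lie in a zone created at level $j$. An adjacent atom is therefore a single point or a block of level at most $j-1$, and has diameter at most $2\rho_{j-1}=\rho_j$. The three bounds add up to at most $4\rho_j$.
\end{proof}

Let $T$ be the total number of pieces. For a group $g$ and an integer $t\ge0$, let $\psi_g(t)$ be the sum of the $t$ largest capacities in $g$, or of all of them if $t>|g|$. Define $\psi_0$ in the same way for the pool of the block under consideration. We extend these functions to $[0,T]$ by linear interpolation. They are concave and non-decreasing.

We now define, from the leaves to the root, a function $\varphi_K:[0,T]\to[0,|K|]$ for every block $K$. It will be concave, non-decreasing and linear between consecutive integers. Suppose that this has been done for the children of $K$, and consider the following LP. Here $c$ ranges over the children of $K$, $x$ over its own points, $A$ over its atoms, $g$ over its groups, and $a$ over its free pieces. The variable $f_{gA}$ exists only when $A$ is adjacent to $g$, and $s_x$ stands for $s_{\{x\}}$.
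\begin{align}
&\text{maximize}& h_0+\sum_A s_A+\sum_{g,A}&f_{gA}\tag{$\mathrm{LP}_K(t)$}\\
&\text{s.t.}& t_0+\sum_gt_g+\sum_ct_c+\sum_ay_a&\le t\label{c:budget}\\
&&\sum_Af_{gA}&\le h_g&&\forall g\label{c:link}\\
&& h_0\le\psi_0(t_0),\qquad h_g&\le\psi_g(t_g)&&\forall g\label{c:group}\\
&& s_c&\le\varphi_c(t_c)&&\forall c\label{c:child}\\
&& s_x&\le\sum_{a\ni x}y_a&&\forall x\label{c:free}\\
&& s_A+\sum_gf_{gA}&\le|A|&&\forall A\label{c:atom}
\end{align}
All variables are non-negative, and $t_0,t_g,t_c\le T$. The variables $t_0,t_g,t_c,y_a$ count selected pieces. The variable $s_A$ counts the points of $A$ that are served from inside a child or by free pieces, and $f_{gA}$ counts those served by the group $g$. Each of the constraints \eqref{c:group} and \eqref{c:child} is equivalent to at most $T$ linear inequalities.

Let $\val_K(t)$ be the optimum value. It is a concave, non-decreasing function of $t$. We define $\varphi_K$ as the least concave function on $[0,T]$ such that
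\[
\varphi_K(t)\ge\min\{|K|,\lfloor\val_K(t)\rfloor\}\qquad\text{for }t=0,1,\dots,T.
\]
This function has the required shape. Its breakpoints have integer coordinates, so all the LPs have polynomial encoding length. Since $\val_K$ is concave,
\begin{equation}\label{eq:phi}
\varphi_K(t)\le\min\{|K|,\val_K(t)\}.
\end{equation}

\begin{lemma}\label{lem:relax}
Take $t$ pieces that belong to $K$ or its descendants. Suppose that $s$ points are assigned to them, each to a piece containing it, and that each piece $a$ receives at most $u_a$ points. Then $s\le\varphi_K(t)$.
\end{lemma}

\begin{proof}
We use induction from the leaves. Let $t_0$, $t_g$ and $t_c$ be the numbers of chosen pieces in the pool, in the group $g$, and in the subtree of $c$. Let $h_0$, $h_g$ and $s_c$ be the numbers of points assigned to these pieces. Let $f_{gA}$ be the number of points of $A$ assigned to pieces of $g$. Let $y_a$ indicate whether the free piece $a$ is chosen, and let $s_x$ indicate whether $x$ is assigned to a free piece of $K$.

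Constraint \eqref{c:child} holds by induction. Constraint \eqref{c:atom} holds because the pieces in the subtree of $c$ are subsets of $c$, and no point is assigned twice. The other constraints are immediate. The objective value is $s$, which is an integer and is at most $|K|$.
\end{proof}

\subsection{Rounding the Auxiliary LPs}

A \emph{valid assignment} is a fractional assignment of points to selected pieces with the following properties.

\begin{enumerate}
\item Every point is assigned to a total extent of at most $1$.
\item A closed or open piece $a$ of $B_i$ receives a total of at most $u_a$, all of it from $B(c_i,8Dr_i)$.
\item A free piece of $B_i$ receives points only from $B(c_i,3r_i)$.
\end{enumerate}

Its \emph{value} is the total amount assigned. Let $Z_K$ be the number of groups of $K$ and of its descendants.

\begin{lemma}\label{lem:round}
Given a block $K$ and an integer $0\le t\le T$, we can compute in polynomial time at most $t+Z_K$ pieces that belong to $K$ or its descendants, and a valid assignment of points of $K$ to them of value at least $\varphi_K(t)$.
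\end{lemma}

\begin{proof}
We use induction from the leaves. Take an optimal solution of $\mathrm{LP}_K(t)$, and let $z$ be the number of groups of $K$.

\medskip\noindent\emph{Step 1: Filtering the free pieces.}
We partition into \emph{bundles} the own points that lie in some free piece of $K$. While such points remain, pick a remaining point $x$ with the largest $s_x$. Form a bundle $F$ from $x$ and all remaining points that share a free piece of $K$ with $x$. Set $t_F=s_x\le1$. Among the free pieces of $K$ that contain $x$, let $a_F$ be one whose ball $B_i$ has the largest radius. Then $F\subseteq B(c_i,3r_i)$.

No free piece of $K$ contains two picked points, so \eqref{c:free} gives $\sum_Ft_F\le\sum_ay_a$. Also $s_{x'}\le t_F$ for all $x'\in F$.

We modify the LP accordingly. Replace the variables $y_a$ by variables $t_F\in[0,1]$, both as variables and in \eqref{c:budget}. Replace \eqref{c:free} by $s_x\le t_F$ for $x\in F$, and by $s_x=0$ for own points in no bundle. We have just seen that the modified LP has value at least $\val_K(t)$. Compute an optimal vertex of it.

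\medskip\noindent\emph{Step 2: Counting the fractional variables.}
Apart from the $z+1$ constraints \eqref{c:budget} and \eqref{c:link}, the modified LP describes a product of polytopes. There is one factor for each of the following:
\begin{itemize}
\item the pool, with variables $t_0,h_0$, and each group, with variables $t_g,h_g$;
\item each child $c$, with variables $t_c$, $s_c$ and all $f_{gc}$;
\item each bundle $F$, with variables $t_F$ and all $s_x$ and $f_{g\{x\}}$ for $x\in F$;
\item each own point in no bundle. This factor has no $t$-variable.
\end{itemize}

We claim that the $t$-variable of a factor is an integer at every vertex of that factor. To prove this, we show that a point with a fractional $t$-variable can be moved slightly in two opposite directions within the factor.

Consider a child $c$ with $t_c$ fractional. The function $\varphi_c$ is linear near $t_c$. If $s_c<\varphi_c(t_c)$ or the slope is zero, we move $t_c$ alone. Otherwise the slope is positive, and hence $0<s_c=\varphi_c(t_c)<|c|$. We then move $(t_c,s_c)$ along the graph of $\varphi_c$. If \eqref{c:atom} is tight for $c$, then some $f_{gc}$ is positive, and we change it by the opposite of the change in $s_c$. The pool and the groups are handled in the same way, with no constraint \eqref{c:atom}.

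For a bundle with $0<t_F<1$, we move $t_F$ together with every $s_x$ that equals $t_F$. If \eqref{c:atom} is tight for such an $x$, then some $f_{g\{x\}}$ is positive, and we compensate with it. This proves the claim.

A vertex of the modified LP lies in a face of the product of dimension at most $z+1$, because only $z+1$ further constraints are imposed. So in all but at most $z+1$ factors it is a vertex of the factor. Hence at most $z+1$ of the $t$-variables are fractional. Round all of them up. Their sum is now an integer smaller than $t+z+1$, and is thus at most $t+z$.

\medskip\noindent\emph{Step 3: Selecting and assigning.}
For each child $c$, apply the lemma with $\lceil t_c\rceil$. The resulting assignment has value at least $\varphi_c(\lceil t_c\rceil)\ge s_c$, and we scale it down to value exactly $s_c$. For each bundle with $t_F>0$, select $a_F$ and assign every $x\in F$ to it to the extent $s_x$.

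For each group $g$, select the $\lceil t_g\rceil$ pieces of largest capacity, or all pieces if there are fewer. Assign to them an amount $f_{gA}$ from each adjacent atom $A$. By \eqref{c:atom}, enough of $A$ is still unassigned. By \eqref{c:link} and \eqref{c:group}, the selected pieces have enough total capacity. By Lemma~\ref{lem:reach}, each of them reaches all of $A$.

Finally, select pieces from the pool in the same way, according to $\lceil t_0\rceil$. Their total capacity is at least $h_0$, and they reach all of $K$. Assign to them as much as possible of what remains of $K$.

The assignment is valid. Its value is at least $\min\{|K|,\val_K(t)\}$, which is at least $\varphi_K(t)$ by \eqref{eq:phi}. The number of selected pieces is at most $t+z+\sum_cZ_c=t+Z_K$. Each child is called once, so the running time is polynomial.
\end{proof}

\subsection{Combining the Pieces}

The algorithm computes the partition, the pieces and all the functions $\varphi_K$. It finds the least integer $t^*$ with $\varphi_P(t^*)=n$ and applies Lemma~\ref{lem:round} to the root with $t=t^*$. It then selects every ball that has a selected piece.

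\begin{lemma}\label{lem:final}
The selected balls, expanded by a factor of $8D$, can serve all points within their capacities. Their number is at most $\OPT+\xi$, where $\xi\ge0$ is a random variable with $\E[\xi]\le(72+772\gamma m)\,\OPT/L$.
\end{lemma}

\begin{proof}
Fix an optimal solution, and let $t'\ge\OPT$ be the total number of pieces of its balls. Move each point from its ball to the piece of that ball that contains it. This respects the capacities $u_a$, since a rich ball has a single piece. Lemma~\ref{lem:relax} gives $\varphi_P(t')=n$. So $t^*$ exists and $t^*\le t'$. The algorithm selects at most $t'+Z$ balls. Put $\xi=t'-\OPT+Z$. The bound on $\E[\xi]$ follows from Lemmas~\ref{lem:open} and~\ref{lem:pieces}.

The valid assignment has value $n$, so it assigns every point fully. Give each ball everything that is assigned to its pieces. A rich ball $B_i$ has one piece, which is not free, so it receives at most $U_i$. Now let $B_i$ be poor. Its closed and open pieces receive at most $|B_i|\le U/2$ in total. Its free pieces receive at most $|B(c_i,3r_i)|\le U/2$ in total. So $B_i$ receives at most $U\le U_i$.

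We thus have a fractional assignment to the expanded balls that respects the capacities. The capacities are integers, so a maximum flow computation gives an integral assignment.
\end{proof}

Given $\eps\in(0,1/2]$, set $L=\lceil C(\gamma/\eps)\ln(\gamma/\eps)\rceil$ for a sufficiently large absolute constant $C$. Since $m=O(\log L)$, we get $\E[\xi]\le\eps\,\OPT/2$. By Markov's inequality, one run selects at most $(1+\eps)\OPT$ balls with probability at least $1/2$. We return the best of $n$ independent runs. The expansion is $8D=O(L\log L)$.

The continuous random variables are used only in comparisons. As usual, polynomially many random bits decide all these comparisons, except with exponentially small probability. We have proved the following theorem.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/2]$, there is a randomized polynomial time algorithm for MCC that, with high probability, selects at most $(1+\eps)\OPT$ balls, respects all capacities, and expands the balls by a factor of $O(\eps^{-1}\log^2(1/\eps))$. For arbitrary hard capacities that lie within a factor $\gamma$ of each other, the same holds with expansion $O((\gamma/\eps)\log^2(\gamma/\eps))$.
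\end{theorem}

\section{Hardness of Approximation}\label{sec:hard}

We reduce from bounded three-dimensional matching, using the following result of Petrank.

\begin{lemma}[\cite{Petrank}]\label{lem:petrank}
There are constants $\delta>0$ and $b$ with the following property. Given $3q$ elements and a family $\ct$ of triples in which every element occurs at most $b$ times, it is NP-hard to distinguish between these two cases: $\ct$ contains $q$ disjoint triples, or $\ct$ contains no more than $(1-\delta)q$ disjoint triples.
\end{lemma}

Let $\beta\ge2$, which we may round up to an integer. Put $\eta=1/(2\beta)$ and $x_t=(1+\eta)^t$. Let $w$ be the least positive integer with $x_{3w}\ge\beta$. Then $w=O(\beta\log\beta)$. We construct a weighted graph as follows.

\begin{itemize}
\item For each element $e$ there are two vertices $h_e,h'_e$, joined by an edge of length $1$.
\item For each triple there is a \emph{gadget} with three \emph{legs}, one for each element $e$ of the triple. The leg is a path $p_0,p_1,\dots,p_{3w}$ in which the edge $p_tp_{t+1}$ has length $\eta x_t$. Its \emph{tip} $p_0$ is joined to $h_e$ by an edge of length $1$. So the distance from $h_e$ to $p_t$ along the leg is $x_t$.
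\item The last vertices of the three legs of a gadget are joined pairwise by edges of length $\eta x_{3w}$.
\end{itemize}

The points are the vertices, with the shortest path metric. Different connected components are placed very far apart. The balls are an \emph{element ball} $B(h_e,1)$ for each element $e$, and a \emph{gadget ball} $B(p_t,\eta x_t)$ for each leg vertex $p_t$. The capacity is $U=3$. Let
\[
k=2q+(3w+1)|\ct| .
\]

\begin{lemma}\label{lem:yes}
If $\ct$ contains $q$ disjoint triples, then $\OPT\le k$.
\end{lemma}

\begin{proof}
Call these $q$ triples matched. The ball of each element $e$ serves $h_e$, $h'_e$ and the tip of the leg for $e$ in the matched triple containing $e$.

The ball centered at $p_t$ contains the neighbors of $p_t$ in its gadget. In a matched gadget, the balls centered at $p_2,p_5,\dots,p_{3w-1}$ serve the rest of each leg. This uses $3w$ balls. In any other gadget, the balls centered at $p_1,p_4,\dots,p_{3w-2}$ serve all but the last vertex of each leg, and one more ball serves the three last vertices. This uses $3w+1$ balls. The total is $3q+(3w+1)|\ct|-q=k$.
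\end{proof}

\begin{lemma}\label{lem:no}
If $\ct$ contains no more than $(1-\delta)q$ disjoint triples, then every solution with expansion $\beta$ has at least $k+\delta q$ balls.
\end{lemma}

\begin{proof}
A path from $p_t$ to a point outside its gadget passes through some $h_e$, and so has length at least $x_t$. The expanded ball centered at $p_t$ has radius $x_t/2$. Hence expanded gadget balls stay inside their gadgets. Distinct vertices $h_e,h_{e'}$ are more than $2x_{3w}>\beta$ apart. Hence the expanded ball of $e$ contains only $h_e$, $h'_e$ and points of gadgets whose triples contain $e$.

It follows that all $3q$ element balls are selected. The ball of $e$ must serve $h_e$ and $h'_e$, so it serves at most one gadget point. A gadget has $9w+3$ points, and at most three of them are served by element balls. It therefore needs at least $3w$ of its own balls. It can do with exactly $3w$ only if each of its three element balls serves one of its points. The triples for which this happens are disjoint. So the solution has at least $3q+(3w+1)|\ct|-(1-\delta)q=k+\delta q$ balls.
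\end{proof}

Since $|\ct|\le bq$, we have $k=O(q\beta\log\beta)$. Lemmas~\ref{lem:petrank}, \ref{lem:yes} and~\ref{lem:no} now give the following theorem.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that, for every $\beta\ge2$, it is NP-hard to obtain a $\bigl(1+c/(\beta\log\beta),\,\beta\bigr)$-approximation for MCC, even when $U=3$.
\end{theorem}

In particular, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, every randomized polynomial time algorithm that selects at most $(1+\eps)\OPT$ balls needs expansion $\Omega(\eps^{-1}/\log(1/\eps))$.

\section{Conclusion}\label{sec:conclude}

We have shown that, in every metric space, a constant expansion suffices to bring the number of balls arbitrarily close to the optimum. The best polynomial time ratio for expansion $\beta$ lies between $1+\Omega(1/(\beta\log\beta))$ and $1+O(\log^2\beta/\beta)$. It remains open to close this logarithmic gap and to derandomize the algorithm.

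For non-uniform capacities our expansion depends on their ratio $\gamma$, and we have not been able to remove this dependence, even for monotonic capacities. It enters only through the bound \eqref{eq:Q} on the number of anchors. An approximation scheme for unrestricted hard capacities would follow from our analysis if one could find $O(\OPT)$ anchors that lie near all the capacity-constrained balls of some near-optimal solution.

\end{document}
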